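# On the normalization of almost characters

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $G$ be a connected reductive group over $\mathbf F_q$, with Frobenius map $F$ and arbitrary centre. In [L9] Lusztig constructs a basis of the space of class functions on $G^F$. Its members, the almost characters, are explicit combinations of irreducible characters, each specified only up to a root of $1$. He conjectures [L9, 2.12(b)] that each of them is, again up to a root of $1$, the characteristic function $\chi_A$ of an $F$-stable character sheaf $A$.

To obtain character values from such an identity one must know the root of $1$. The essential case is that where $A$ is cuspidal, see [L5, 3.5]. In this paper we determine the root of $1$ for every $F$-stable cuspidal character sheaf on every simply connected almost simple group, split or not, for all $q$. This includes the spin groups.

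**0.2.** Let $\epsilon=\pm1$. We call $G$ *$\epsilon$-split* if $F$ acts as $t\mapsto t^{\epsilon q}$ on some maximal torus. A character $\theta$ of the rational points of this torus defines a set $\hat G_\theta$ of character sheaves. The constituents of the Deligne–Lusztig character of $\theta$, taken with signs, are virtual characters $\rho_E$ indexed by $E\in\operatorname{Irr}W_\theta$. Their indexing depends on $v=\sqrt{\epsilon q}$ and on explicit roots of unity $\gamma_\theta(w)$, see 2.2. Let $(A:R_E)$ be Lusztig's multiplicities, see 3.1.

**Theorem.** *In (a), (b), (c) assume that $G$ is $\epsilon$-split.*

(a) *Every $A\in\hat G_\theta$ is $F$-stable. There are unique isomorphisms $\phi_A:F^*A\to A$ whose characteristic functions satisfy, for all $E$,*
$$\rho_E=\sum_{A\in\hat G_\theta}(A:R_E)\chi_A.$$
*These functions are orthonormal.*

(b) *Let $A$ be cuspidal, with support of codimension $d$. There is an elliptic Weyl group element $w$ of length $d$ whose Bruhat cell meets the support. It singles out rational points $g$ of the support, together with torus elements $t$. For a suitable $\theta$ in its Weyl group orbit, $\phi_A$ acts on a specified nonzero subspace of the stalk at $g$ (see 4.3) as the scalar*
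$$(q/v)^d\,\gamma_\theta(w)^{-1}\theta(t)^{-1}.$$

(c) *For arbitrary $A\in\hat G_\theta$, $\phi_A$ is induced from the isomorphism in (b) for an $\epsilon$-split Levi subgroup.*

(d) *If $G$ is simply connected and almost simple, not of type ${}^2D_{2k}$ or ${}^3D_4$, then every $F$-stable cuspidal character sheaf is covered by (a), (b) for some $\epsilon,\theta$. For the two remaining types the normalization is given by 5.2(a).*

Consequently, if $\mathbf b''$ is an almost character and $\chi_A=\zeta\mathbf b''$, then
$$\zeta=\langle\rho_E,\mathbf b''\rangle/(A:R_E)\tag{e}$$
for any $E$ with $(A:R_E)\ne0$, and such $E$ exist. Up to sign, numerator and denominator are entries of Fourier matrices.

The theorem is unconditional. We do not prove that $\chi_A$ is proportional to an almost character; wherever this is known, (e) makes it an exact identity. Noncuspidal character sheaves are treated only in the series $\hat G_\theta$ above.

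**0.3.** Proportionality for groups with connected centre is due to Shoji [S1]. The roots of $1$ were found by Shoji [S2] for unipotent characters of classical groups and for $SL_n$, and by Bonnafé [B1] and Waldspurger [W] for $SL_n,SU_n,Sp_n,O_n$, partly under restrictions on $p$ or $q$. Geck [G] and Hetz [H] found many of them in exceptional types, by counting points in Bruhat cells. I know of no earlier determination for the spin groups.

For $\epsilon=1$, part (a) is essentially contained in [L3, III, §14]. The use of elliptic elements in §4 comes from [L7, 2.4] and [L8]. For $\epsilon=-1$, which the spin groups require when $q\equiv3\bmod4$, we use the operators of [L1, p. 24]; see also [DM], [DL]. The identity in §1 is a variant, with an additional operator, of the double trace arguments of [BN] and [GRV].

**0.4. Notation.** We work over $\bar{\mathbf F}_q$, of characteristic $p$, and identify $\bar{\mathbf Q}_l$ with $\mathbf C$. Traces on graded spaces are alternating sums, and $\langle\,,\rangle$ is the usual hermitian product.

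We fix an $F$-stable pinning with Borel subgroup $B=TU$. Let $Z$ be the centre, $W$ the Weyl group, $|w|$ the length, $w_0$ the longest element and $\dot w$ the Tits representative. For $\xi,\xi'\in G/U$ and $n\in N_G(T)$ we write $\xi\xrightarrow{n}\xi'$ if $\xi^{-1}\xi'=UnU$. Varieties of galleries whose types agree in the braid monoid are identified as in [D].

In §§2–4, $G$ is $\epsilon$-split. Thus $w_\epsilon F(t)=t^{\epsilon q}$ on $T$, where $w_1=1$ and $w_{-1}=w_0$.

## 1. Traces of kernels

**1.1.** A space means a separated Deligne–Mumford stack of finite type. A kernel $Y'\to Y$ is a bounded constructible complex on $Y\times Y'$. Under convolution with compact supports, written as juxtaposition, kernels form a symmetric monoidal 2-category in which every space is self-dual. A map $f$ gives kernels $f_!$ and $f^*$. The first has a right adjoint if $f$ is smooth, the second if $f$ is proper.

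For $Q:Y\to Y$ let $\operatorname{Tr}Q$ be the compactly supported cohomology of the pullback of $Q$ to the diagonal. There is a cyclicity isomorphism $\operatorname{Tr}(MM')=\operatorname{Tr}(M'M)$.

Consider pairs $(Y,Q)$ with $Q$ invertible. A morphism $(Y',Q')\to(Y,Q)$ is a kernel $M$ having a right adjoint $M^R$, together with a commutation isomorphism $MQ'\to QM$. It induces
$$M_\sharp:\operatorname{Tr}Q'\to\operatorname{Tr}(M^RMQ')\to\operatorname{Tr}(M^RQM)=\operatorname{Tr}(QMM^R)\to\operatorname{Tr}Q.$$
This construction respects composition and products, see [BN]. From the definition we have:

(a) *If $M$ is invertible, $Q=MM'$, $Q'=M'M$, and the commutation isomorphism is the associativity constraint, then $M_\sharp$ is the cyclicity isomorphism. If $M$ comes from an isomorphism of spaces, $M_\sharp$ is transport of structure.*

A complex $M$ on $G$ is a kernel $G\to\mathrm{pt}$ whose right adjoint is its Verdier dual. An isomorphism $\phi:F^*M\to M$ makes it a morphism $(G,F_!)\to(\mathrm{pt},1)$. We have $\operatorname{Tr}F_!=\mathbf C[G^F]$, and by construction $M_\sharp(g)$ is the Lefschetz–Verdier local term of $\phi$ at $g$. For Frobenius, local terms equal traces on stalks ([V, 2.1.3], see also [GV]). Thus:

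(b) $M_\sharp(g)=\operatorname{tr}(\phi,M_g)$.

**1.2.** Let $\mathcal X$ be a smooth proper space with an action $a:G\times\mathcal X\to\mathcal X$ such that $b:(g,x)\mapsto(gx,x)$ is smooth. Assume given an invertible $Q$ for which $a_!$ is a morphism $(G,F_!)\times(\mathcal X,Q)\to(\mathcal X,Q)$. Then $G^F$ acts on $R=\operatorname{Tr}Q$.

Let $K$ be an endomorphism of $(\mathcal X,Q)$. Let $\operatorname{ch}K$ be the direct image on $G$ of the pullback of $K$ under $(g,x)\mapsto(x,gx)$. Its stalk at $g$ is $\operatorname{Tr}(Kg_!)$. Conjugation by $Q$ gives $\Phi:F^*\operatorname{ch}K\to\operatorname{ch}K$. We show:

(a) *For $g\in G^F$ we have $\operatorname{tr}(\Phi,(\operatorname{ch}K)_g)=\operatorname{tr}(gK_\sharp,R)$.*

Let $Q^\vee$ be the transpose of $Q^{-1}$ and $R'=\operatorname{Tr}Q^\vee$. Then $Q\boxtimes Q^\vee$ acts on kernels $P:\mathcal X\to\mathcal X$ by conjugation. We obtain morphisms
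$$(G,F_!)\xrightarrow{h}(\mathcal X,Q)\times(\mathcal X,Q^\vee)\xrightarrow{k}(\mathrm{pt},1),$$
where $h=b_!\mathrm{pr}_1^*$ and $k(P)=\operatorname{Tr}(KP)$. Both have right adjoints, as in 1.1. We have $kh=\operatorname{ch}K$. Contracting the factor $(\mathcal X,Q^\vee)$ against a further copy of $(\mathcal X,Q)$ gives $(1\times k)(h\times1)=a_!(1\times K)$. Both identities respect the commutation isomorphisms.

Now $a$ is the automorphism $(g,x)\mapsto(g,gx)$ followed by a projection. By 1.1(a),(b) it induces $g\otimes r\mapsto gr$. Therefore $gK_\sharp$ is the endomorphism of $R$ obtained from the tensor $h_\sharp(g)\in R\otimes R'$ and the pairing $k_\sharp$ between $R'$ and $R$. Its trace is $k_\sharp h_\sharp(g)=(\operatorname{ch}K)_\sharp(g)$, and (a) follows from 1.1(b).

## 2. The Hecke algebra with parameter $\epsilon q$

**2.1.** Let $m=q-\epsilon$, $T[m]=\{t\in T;t^m=1\}$ and $N=\{\dot wt;w\in W,t\in T[m]\}$. For $n\in N$ we have $n\dot w_\epsilon=\dot w_\epsilon F(n)$. Set
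$$X=\{\xi\in G/U;\ \xi\xrightarrow{\dot w_\epsilon}F\xi\}.$$
Let $X_n\subset X\times X$ consist of the $(\xi,\xi')$ such that
$$\xi\xrightarrow{n}\xi'\quad(\epsilon=1),\qquad \xi\xrightarrow{n}\xi'\xrightarrow{n^{-1}\dot w_0}F\xi\quad(\epsilon=-1).$$
For $\epsilon=1$, $X$ is finite and we set $(T_nf)(\xi)=\sum_{(\xi,\xi')\in X_n}f(\xi')$. For $\epsilon=-1$, $X_n$ is the graph of a finite map and $T_n$ denotes pullback by this map.

The operators $T_n$ on $H_c^*(X)$ commute with $G^F$, and $T_nT_{n'}=T_{nn'}$ when lengths add. For a character $\theta$ of $T[m]$ let $e_\theta=|T[m]|^{-1}\sum_t\theta(t)^{-1}T_t$. For a root $\alpha$ let $\theta_\alpha=\theta\circ\alpha^\vee$, a character of $\mu_m$.

Let $M$ be a standard Levi subgroup. Write $\dot w_\epsilon=\dot w_{\epsilon,M}\dot w'$. With the Frobenius map $\operatorname{Ad}(\dot w')F$, which preserves its pinning, $M$ is $\epsilon$-split. We identify it with an $F$-stable Levi subgroup of $G$. The usual transitivity isomorphism is $X=X'\times_{M^F}X_M$, where $X'$ is the variety defining Lusztig induction $R_M^G$. From the definitions:

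(a) *For $n\in N\cap M$, $T_n$ acts on $H_c^*(X')\otimes_{M^F}H_c^*(X_M)$ as $1\otimes T_n$.*

For a simple reflection $s=s_\alpha$ we have
$$T_{\dot s}^2e_\theta=\epsilon q\,\theta_\alpha(-1)e_\theta\ \ (\theta_\alpha\ne1),\qquad(T_{\dot s}-q)(T_{\dot s}+\epsilon)e_\theta=0\ \ (\theta_\alpha=1).\tag{b}$$
For $\epsilon=1$ these are Yokonuma's relations. For $\epsilon=-1$, (a) reduces us to semisimple rank one. Then $X$ is covered by translates of the image of the variety for $SL_2$, so we may take $G=SL_2$. Now $X$ is the Drinfeld curve and $T_{\dot s}=F^*$. It acts as $q$ on $H_c^2$ and as $1$ on $e_1H_c^1$, and its square is $-q\theta_\alpha(-1)$ on the other summands [B2, §4.4].

**2.2.** Fix $v$ with $v^2=\epsilon q$. For each character $\lambda$ of $\mu_m$ fix a root of unity $\gamma(\lambda)$ such that $\gamma(1)=\epsilon$ and $\gamma(\lambda)\gamma(\lambda^{-1})=\lambda(-1)$. Fourth roots of $1$ suffice. Set
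$$\gamma_\theta(w)=\prod_{\alpha>0,\ w\alpha<0}\gamma(\theta_\alpha).$$

Let $\mathbf H$ be the monodromic Hecke algebra over $\mathbf C[\mathbf v^{\pm1}]$. It has a basis $\tau_w1_\theta$, where the $1_\theta$ are orthogonal idempotents with sum $1$, the $\tau_w$ satisfy the braid relations, and $\tau_w1_\theta=1_{w\theta}\tau_w$. The quadratic relations are
$$\tau_s^21_\theta=\mathbf v^21_\theta\ \ (\theta_\alpha\ne1),\qquad(\tau_s+1)(\tau_s-\mathbf v^2)1_\theta=0\ \ (\theta_\alpha=1).$$
By 2.1(b), $\mathbf H$ acts on $H_c^*(X)$ by $\mathbf v\mapsto v$, $\tau_w1_\theta\mapsto\gamma_\theta(w)^{-1}T_{\dot w}e_\theta$.

Let $W_\theta$ be the full stabilizer of $\theta$. The algebra $\mathbf H_\theta=1_\theta\mathbf H1_\theta$ is the extended Hecke algebra of $W_\theta$ with equal parameters, see [L3, I, §6], [LY, §3]. Its specializations at $\mathbf v=z$, $|z|>1$, are semisimple, with simple modules $E(z)$, $E\in\operatorname{Irr}W_\theta$. We define
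$$\rho_E=\sum_i(-1)^i\operatorname{Hom}_{\mathbf H_\theta}\big(E(v),e_\theta H_c^i(X)\big).$$

**2.3.** Let $\mathcal X$ be the quotient stack of $G/U$ by $T$ acting through $t\mapsto t^m$. It is a $T[m]$-gerbe over $G/B$. Let $\mathcal D$ be the $G$-equivariant derived category of $\mathcal X^2$. It is the direct sum of the monodromic Hecke categories of [LY, §§2,3] for local systems of order dividing $m$.

For $n\in N$ let $\Delta(n)\in\mathcal D$ be the direct image with compact supports of the constant sheaf on $\{\xi\xrightarrow{n}\xi'\}/T$. These objects are invertible, and $\Delta(n)\Delta(n')=\Delta(nn')$ when lengths add.

Let $Q=\Delta(\dot w_\epsilon)F_!$. There is a canonical isomorphism $\Delta(n)Q\to Q\Delta(n)$; for $\epsilon=-1$ both sides are $\Delta(n)\Delta(n^{-1}\dot w_0)F_!\Delta(n)$. Also $\Delta(n)$ commutes with $F_!^2$, since $F^2(n)=n$.

The unit $\Delta(1)$ is a direct sum of idempotent objects. We label them $1_\theta$ in such a way that $\Delta(t)1_\theta$, for $t\in T[m]$, is $1_\theta$ with its commutation isomorphism for $Q$ multiplied by $\theta(t)$.

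By Lang's theorem for $T$ we have $\operatorname{Tr}Q=H_c^*(X)$. If $\epsilon=-1$, 1.1(a) gives $\Delta(n)_\sharp=T_n$, hence $(1_\theta)_\sharp=e_\theta$.

Let $\Delta_{w,\theta}$ be $\Delta(\dot w)1_\theta$ with its commutation isomorphism for $Q$ multiplied by $\gamma_\theta(w)^{-1}$. Let $I_{s,\theta}$ be the intermediate extension of $\Delta_{s,\theta}$, with the same shift. We recall from [LY, §3]:

- If $\theta_\alpha\ne1$, then $I_{s,\theta}=\Delta_{s,\theta}$ and $\Delta(\dot s)^21_\theta\cong1_\theta[-2]$.
- If $\theta_\alpha=1$, there is a triangle $\Delta_{s,\theta}\to I_{s,\theta}\to1_\theta$ whose boundary map spans $\operatorname{Hom}(1_\theta,\Delta_{s,\theta}[1])$, and $I_{s,\theta}^2\cong I_{s,\theta}\oplus I_{s,\theta}[-2]$.

**2.4.** Fix $r\ge1$, $j\ge0$, and set $F'=F^{r+2j}$ and $Q'=Q^rF_!^{2j}=LF'_!$, with $L\in\mathcal D$ invertible. Conjugation by $Q'$ is a monoidal autoequivalence of $\mathcal D$ fixing each $\Delta_{w,\theta}$. Hence it preserves the filtration by $G$-orbits and the truncations on each orbit, and it fixes $I_{s,\theta}$.

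Let $\mathcal K$ be the Grothendieck algebra over $\mathbf C$ of pairs $(K,\mu:KQ'\cong Q'K)$, with the relations $[K,z\mu]=z[K,\mu]$. By the previous paragraph the $[\Delta_{w,\theta}]$ form a basis. Let $\mathcal K_\theta=1_\theta\mathcal K1_\theta$. Taking the trace function of $(\operatorname{ch}K,\Phi)$ gives a linear map $h\mapsto f_h$ from $\mathcal K_\theta$ to functions on $G^{F'}$.

Let $\delta=[\Delta(\dot s)]$. By 2.3 there are nonzero scalars $b,c,u$ such that
$$\delta^21_\theta=c1_\theta\ \ (\theta_\alpha\ne1),\qquad(b\delta+1)(b\delta-u)1_\theta=0\ \ (\theta_\alpha=1).\tag{a}$$
Here $(b\delta+1)1_\theta$ is the class of $I_{s,\theta}$ when $\mu$ is normalized to be $1$ on $1_\theta$, and $1,u$ are the scalars on the two cohomology sheaves of $I_{s,\theta}^2$. As $b,c,u$ are eigenvalues on lines, they are multiplicative in $Q'$.

For $F_!^2$ in place of $Q'$, trace functions give $(b,u,c)=(1,q^2,q^2)$. If $\epsilon=1$, they give $(1,q,q\theta_\alpha(-1))$ for $Q$.

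**2.5.** Let $R_\theta=\operatorname{Tr}(1_\theta Q')$. We show:

(a) *The $G^{F'}$-endomorphisms of $R_\theta$, of all degrees, form a space of dimension at most $|W_\theta|$.*

Put $L_\theta=1_\theta L$ and $L'_\theta=L^{-1}1_\theta$. The latter is a shift of the transposed Verdier dual of the former. The graph of $F'$ is transversal to the $G$-orbits, so
$$R_\theta^*\otimes R_\theta=H^*(\mathcal X^2,\mathcal M),\qquad\mathcal M_{(z,x)}=(L'_\theta)_{(F'z,z)}\otimes(L_\theta)_{(x,F'x)}.$$
We stratify $\mathcal X^2$ by orbits. The orbit of $w$ has the finite Galois covering $\{\xi\xrightarrow{\dot w}\xi'\}/T=G/H$, where $H=T\ltimes(U\cap{}^wU)$ is connected. Let $o=(o_1,o_2)$ be its base point.

Consider the complex on $G$ with stalks
$$\mathcal M'_y=(L'_\theta)_{(F'o_1,yo_1)}\otimes(L_\theta)_{(yo_2,F'o_2)}.$$
It descends along two $H$-torsors.

The first is $G\to G/H$. The compactly supported cohomology of the base is the stalk at $F'o$ of $L'_\theta\Delta(\dot w)L_\theta$, that is, the stalk at $o$ of $1_\theta\Delta(\dot w)1_\theta$. It has dimension $1$ if $w\in W_\theta$ and is $0$ otherwise.

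The second is $G\cong G^{F'}\backslash G\to G^{F'}\backslash G/H$, where the isomorphism is given by $y\mapsto F'(y)^{-1}y$. By equivariance $\mathcal M'$ descends to the pullback of $\mathcal M$. So the cohomology of the base contains the $G^{F'}$-invariant cohomology of our stratum.

In each case there is a spectral sequence $H_c^*(\text{base})\otimes H_c^*(H)\Rightarrow H_c^*(G,\mathcal M')$, and its two extreme corners survive. Hence the two bases have the same lowest and highest degrees of nonzero cohomology, with the same dimensions there. The second therefore also has total dimension $1$ or $0$. Summing over $w$ gives (a).

**2.6.** We show:

(a) *The map $\tau_w1_\theta\mapsto[\Delta_{w,\theta}]$ identifies the specialization of $\mathbf H$ at $z=v^rq^j$ with $\mathcal K$. If $\theta_\alpha=1$, then $[I_{s,\theta}]=(\tau_s+1)1_\theta$. There are orthonormal virtual characters $\rho_E^{r,j}$ of $G^{F'}$, with $\rho_E^{1,0}=\rho_E$, such that*
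$$f_h=\sum_E\operatorname{tr}(h,E(z))\rho_E^{r,j}.$$

For $\epsilon=1$ this follows from Grothendieck's trace formula and the theory of the principal series. Assume $\epsilon=-1$.

Let $\mathcal F$ be the algebra of formal linear combinations of words $1_\theta\Delta(\dot s_1)\cdots\Delta(\dot s_k)1_\theta$ with $s_1\cdots s_k\in W_\theta$. It maps onto $\mathcal K_\theta$ by $x\mapsto[x]$, and to $\operatorname{End}_{G^{F'}}R_\theta$ by $x\mapsto x_\sharp$. By 1.2(a),
$$f_{[x]}(g)=\operatorname{tr}(gx_\sharp,R_\theta).$$

Take $g=1$. The stalk of $\operatorname{ch}\Delta_{w,\theta}$ at $1$ vanishes for $w\ne1$. So $\operatorname{tr}x_\sharp$ is the virtual dimension of $R_\theta$ times the coefficient of $1_\theta$ in $[x]$. This virtual dimension depends only on the class of $L$ in $K_0(\mathcal D)$, where $\Delta(\dot s)^2=1$. It is thus the degree of a Deligne–Lusztig character, and is nonzero.

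By 2.4(a), the coefficient of $1_\theta$ in $hh'$ is a nondegenerate bilinear form on $\mathcal K_\theta$. Hence $x_\sharp=0$ implies $[x]=0$, and the image of $\mathcal F$ in $\operatorname{End}_{G^{F'}}R_\theta$ surjects onto $\mathcal K_\theta$. By 2.5(a) we obtain $\mathcal K_\theta\cong\operatorname{End}_{G^{F'}}R_\theta$.

For $Q'=Q$, comparison of 2.4(a) with 2.1(b) now gives $c=-q\theta_\alpha(-1)$ and $\{-1/b,u/b\}=\{1,q\}$.

Moreover $b$ is a root of $1$. Indeed, $b^{\pm1}$ is the ratio of the two morphisms from $1_\theta L$ to $1_\theta\Delta(\dot s)L[1]=1_\theta L\Delta(F\dot s)[1]$ obtained by inserting the boundary map of 2.3 on the left and on the right. On a stalk these are the boundary maps at $0$ and $\infty$ into $H_c^1(\mathbf P^1-\{0,\infty\})$. They are opposite up to trivializations of the coefficients, and these trivializations come from finite torsors.

Thus $b=-1$ and $u=-q$. The identification with $\mathbf H$ for all $r,j$ follows by multiplicativity. The rest of (a) follows from the double centralizer theorem.

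## 3. Characteristic functions

**3.1.** Let $Y_w$ be the variety of pairs $(g,xB)$ with $x^{-1}gx\in B\dot wB$, and let $\pi:Y_w\to G$ be the projection. Let $\mathcal L_\theta$ be the Kummer local system on $T$ whose trace function for $t\mapsto t^{\epsilon q}$ is $\theta^{-1}$. For $w\in W_\theta$ it defines a local system $\tilde{\mathcal L}_\theta$ on $Y_w$, through the element $t$ such that $x^{-1}gx\in U\dot wtU$.

Then $\operatorname{ch}\Delta_{w,\theta}$ is the complex $K_w^\theta=\pi_!\tilde{\mathcal L}_\theta$ of [L3, I, §2]. Its perverse constituents, for the various $w$, form the set $\hat G_\theta$. Set
$$(A:R_E)=|W_\theta|^{-1}\sum_{w,i}(-1)^{i+\dim G}\operatorname{tr}(w^{-1},E)(A:{}^pH^iK_w^\theta),$$
$$d_A(h)=\sum_E(A:R_E)\operatorname{tr}(h,E(\mathbf v))\qquad(h\in\mathbf H_\theta).$$

Call $K$ a *word* if it is a product of objects $I_{s,\theta'}$ (possibly the empty product $1_\theta$) with $K=1_\theta K1_\theta$. The corresponding products $[K]$ span $\mathbf H_\theta$. The complex $\operatorname{ch}K$ is semisimple, and pure of weight $0$ for $F^2$. Write
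$$P^i(K)={}^pH^{i+\dim G}(\operatorname{ch}K)=\bigoplus_AA\otimes V_A^i(K).$$

We use the following results of Lusztig. They hold for all $p$, since cuspidal character sheaves are clean [L7, 1.2, 3.10].

(a) *Each $A\in\hat G_\theta$ occurs in some $P^i(K)$, and $d_A([K])=\sum_i(-\mathbf v)^i\dim V_A^i(K)$.* See [L3, I, 2.9; III, 14.11].

(b) *If $P,P'$ are direct sums of character sheaves with Weil structures and trace functions $f,f'$, then*
$$|G^F|^{-1}\sum_gf(g)f'(g)=\operatorname{tr}\big(F,H_c^0(G,P\otimes P')(\dim G)\big).$$

This restates the orthogonality relations [L3, II, §10; V, 25.2]. For simple $P,P'$ the space on the right is a line if $P'$ is the Verdier dual of $P$, and $0$ otherwise.

Let $\iota(g)=g^{-1}$, and let $A^\dagger$ be the Verdier dual of $\iota^*A$. Reversing words shows that $\dagger$ preserves $\hat G_\theta$. By the characteristic function of $A$ we mean the trace function of $A[-\dim G]$.

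**3.2.** We show:

(a) *Each $A\in\hat G_\theta$ has a unique Weil structure $\phi_A$ such that, for all words $K$ and all $i$, every eigenvalue of $\Phi$ on $V_A^i(K)$ equals $v^i$.*

Let $K,K'$ be words. Set
$$\mathcal V^k=\bigoplus_{i+i'=k}H_c^0\big(G,P^i(K)\otimes\iota^*P^{i'}(K')\big)(\dim G)\cong\bigoplus_{A,\ i+i'=k}V_A^i(K)\otimes V_{A^\dagger}^{i'}(K').$$
The kernels $Q$ and $F_!^2$ give automorphisms $\Phi$ and $\Phi_2$ of $\mathcal V^k$. By purity, the eigenvalues of $\Phi_2$ have absolute value $q^k$.

We compute $|G^{F'}|^{-1}\sum_gf_{[K]}(g)f_{[K']}(g^{-1})$ by 3.1(b) and by 2.6(a). For all $r\ge1$, $j\ge0$ we get
$$\sum_k(-1)^k\operatorname{tr}(\Phi^r\Phi_2^j,\mathcal V^k)=\sum_kp_k(v^rq^j)^k,$$
where $\sum_kp_k\mathbf v^k=\sum_E\operatorname{tr}([K],E(\mathbf v))\operatorname{tr}([K'],E(\mathbf v))$.

For fixed $r$, both sides are exponential polynomials in $j$. Separate their terms according to the absolute value of the base, then put $j=0$. This gives $(-1)^k\operatorname{tr}(\Phi^r,\mathcal V^k)=p_kv^{rk}$ for all $r\ge1$. Hence $v^k$ is the only eigenvalue of $\Phi$ on $\mathcal V^k$.

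An automorphism with a single eigenvalue cannot permute nonzero direct summands nontrivially. So every $A$ is $F$-stable. Choose a Weil structure on $A$, and give $A^\dagger$ the one for which $F$ acts trivially on $H_c^0(G,A\otimes\iota^*A^\dagger)(\dim G)$. Any eigenvalue on $V_A^i(K)$ times any eigenvalue on $V_{A^\dagger}^{i'}(K')$ is then $v^{i+i'}$. Fixing $K',i'$ with $V_{A^\dagger}^{i'}(K')\ne0$ and rescaling, we obtain (a).

**3.3.** Let $\chi_A^r$ be the characteristic function of the $r$-th iterate of $\phi_A$, and $\chi_A=\chi_A^1$. By 3.2(a) and 3.1(a), for $j=0$ and $h\in\mathbf H_\theta$ we have
$$f_h=\sum_Ad_A(h)|_{\mathbf v=v^r}\,\chi_A^r.\tag{a}$$
Comparing with 2.6(a) gives $\rho_E^{r,0}=\sum_A(A:R_E)\chi_A^r$.

The $\chi_A^r$ are orthogonal, and their squared norms have the form $c_A^r$ with $c_Ac_{A^\dagger}=1$. By 3.1(a), some $(A:R_E)$ is nonzero. Since $|(A:R_E)|^2c_A^r\le1$ for all $r$, we have $c_A\le1$. Likewise $c_{A^\dagger}\le1$, so $c_A=1$. Uniqueness follows from linear independence. This proves 0.2(a).

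Conjugation by $\tau_x$ carries $\mathbf H_\theta$ to $\mathbf H_{x\theta}$. It preserves the $\rho_E$, and also the $(A:R_E)$ by [L3, I, 6.5]. Hence $\phi_A$ does not depend on the choice of $\theta$ in its $W$-orbit.

## 4. Elliptic elements

**4.1.** Let $w$ be elliptic (not conjugate into a proper parabolic subgroup) and of minimal length in its class. We use boldface for lifts to the braid monoid. By [GP, 3.2.7, §4.3], $\mathbf w_0$ left divides some power $\mathbf w^e$. We recall the following result, with its proof (compare [L6, §5]).

(a) *The map $\pi:Y_w\to G$ is smooth of relative dimension $|w|$. The stabilizer in $G$ of any point of $Y_w$ lies in a torus and is finite modulo $Z$.*

View a point of $Y_w$ as a pair $(g,B')$ with $B'$ a Borel subgroup. A Borel subgroup on a minimal gallery contains the intersection of the two ends, and its Lie algebra lies in the sum of theirs. Braid moves transform the gallery through $B',{}^gB',\dots,{}^{g^e}B'$ into one passing through a Borel subgroup $B''$ opposite to $B'$.

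Hence $Z_{B'}(g)\subset B'\cap B''$. The image of this group in $T$ is fixed by $w$, so it is finite modulo $Z$.

A covector killing the image of $d\pi$ is fixed by $g$ and kills $\operatorname{Lie}B'$. For the same reason it kills $\operatorname{Lie}B''$, so it is zero. This proves (a).

**4.2.** Assume also $w\theta=\theta$. We show:

(a) *There is a bijective morphism $\Psi:Y_w\to Y_w$ covering $F$, with $\Psi(xy)=F(x)\Psi(y)$ for $x\in G$. Its fixed points are the $(g,\xi T)$ with*
$$g\in G^F,\qquad\xi\in X,\qquad(\xi,g\xi)\in X_{\dot wt}\ \text{ for some }t\in T[m].$$
*The Weil structure $\Phi$ of $K_w^\theta$ is induced by an isomorphism $\Psi^*\tilde{\mathcal L}_\theta\to\tilde{\mathcal L}_\theta$. This is $\gamma_\theta(w)^{-1}$ times an isomorphism coming from finite torsors, and it acts at such a fixed point as $\gamma_\theta(w)^{-1}\theta(t)^{-1}$.*

For $\epsilon=1$ take $\Psi=F$. Let $\epsilon=-1$.

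Suppose that a positive braid $\mathbf x\ne1$ left divides both $\mathbf w^e$ and $\mathbf w\mathbf x$. Take $k$ minimal with $\gcd(\mathbf x,\mathbf w^k)\ne1$. This gcd divides
$$\gcd(\mathbf w\mathbf x,\mathbf w^k)=\mathbf w\gcd(\mathbf x,\mathbf w^{k-1})=\mathbf w.$$
So some simple $\mathbf s$ divides both $\mathbf x$ and $\mathbf w$. The pair $\mathbf s^{-1}\mathbf x$, $\mathbf s^{-1}\mathbf w\mathbf s$ satisfies the same hypotheses, and $\mathbf s^{-1}\mathbf w\mathbf s$ is reduced by the minimality of $|w|$.

Starting from $\mathbf x=\mathbf w_0$, we write conjugation by $\mathbf w_0$ as a sequence of cyclic shifts (compare [DM]). Each shift is an isomorphism $Y_{w'}\to Y_{sw's}$ over $G$, moving $B'$ one step along the gallery of 4.1. Their composite $\sigma:Y_w\to Y_{F(w)}$ sends $B'$ to the end $B''$ of the initial segment of type $\mathbf w_0$. By 1.1(a), applied over $G$, conjugation by $\Delta(\dot w_0)$ is pullback by $\sigma$. So $\Phi$ is pullback by $\Psi=\sigma^{-1}F$.

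The subgroup $B''$ is characterized by the condition that $B',{}^gB',B'',{}^gB''$ have successive relative positions $w,w^{-1}w_0,F(w)$. Indeed, applying this condition $e$ times identifies the galleries
$$(B',{}^gB',\dots,{}^{g^e}B',{}^{g^e}B'')\quad\text{and}\quad(B',B'',{}^gB'',\dots,{}^{g^e}B'').$$
This gives the stated fixed points.

The same construction applies to galleries in $G/U$. It lifts $\Psi$ to the finite abelian covering of $Y_w$ whose constant sheaf has direct image $\operatorname{ch}\Delta(\dot wt)$, and the lift fixes the point $(g,\xi)$. Since $\Delta(\dot wt)1_\theta$ is $\Delta_{w,\theta}$ with its commutation isomorphism multiplied by $\gamma_\theta(w)\theta(t)$, (a) follows.

**4.3.** Let $A\in\hat G_\theta$ be cuspidal. By [L3, I, 3.12] and [L7], $A$ is the extension by zero of $\mathcal E[\dim\Sigma]$. Here $\Sigma$ is an orbit of $G\times Z^0$, with $z\in Z^0$ acting as multiplication by $z^m$, and $\mathcal E$ is an irreducible equivariant local system. For $g\in\Sigma$, the group $Z_G(g)^0/Z^0$ is unipotent of dimension $d=\operatorname{codim}\Sigma$. We have $\chi_A(g)=(-1)^d\operatorname{tr}(\phi_A,\mathcal E_g)$.

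Call $w$ *adapted* to $A$ if it is as in 4.1, $|w|=d$ and $\Sigma\cap B\dot wB\ne\emptyset$. Existence is shown in 4.4. Fix such a $w$.

If $w\theta=\theta$ and $y=(g,\xi T)\in\pi^{-1}\Sigma$, let $\mathcal E_y^\theta\subset\mathcal E_g$ be the subspace on which the stabilizer of $y$ in $G\times Z^0$ acts by the same character as on $(\tilde{\mathcal L}_\theta)_y$. The precise form of 0.2(b) is as follows.

(a) *If $g\in\Sigma^F$, $\xi\in X$ and $(\xi,g\xi)\in X_{\dot wt}$, then $\phi_A$ acts on $\mathcal E_y^\theta$ as $(q/v)^d\gamma_\theta(w)^{-1}\theta(t)^{-1}$.*

(b) *After replacing $\theta$ by a $W$-conjugate, we have $w\theta=\theta$, and there is $y$ as in (a) with $\mathcal E_y^\theta\ne0$.*

Since Weil structures on $A$ are proportional, these statements determine $\phi_A$. If $\mathcal E$ has rank one they say
$$\chi_A(g)=(-q/v)^d\gamma_\theta(w)^{-1}\theta(t)^{-1}.$$

We prove (a). By 4.1(a), the unipotent radical of $Z_G(g)^0$ acts freely on $\pi^{-1}(g)$, and both have dimension $d$. So $\pi^{-1}(g)$ is a finite disjoint union of orbits. Each is an affine space on which $\tilde{\mathcal L}_\theta$ is constant. Hence $K_w^\theta|_\Sigma=\mathcal H[-2d]$ for an equivariant local system $\mathcal H$, whose stalk is a sum of lines indexed by these orbits.

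Nonisomorphic irreducible equivariant local systems on $\Sigma$ have orthogonal trace functions, because the stabilizers have unipotent identity component modulo $Z^0$. Taking the inner product of 3.3(a) with $\chi_A^r$, we get
$$(-1)^d\operatorname{tr}\big(\Phi^r,\operatorname{Hom}(\mathcal E,\mathcal H)\big)=d_A(\tau_w1_\theta)|_{\mathbf v=v^r}\qquad(r\ge1).\tag{c}$$
So the eigenvalues of $\Phi$ on $\operatorname{Hom}(\mathcal E,\mathcal H)$ are integral powers of $v$.

By 4.2(a), $q^{-d}\Phi$ has finite order on $\mathcal H_g$. A power of $q^{-d/2}\phi_A$ acts on $\mathcal E_g$ as a scalar, of absolute value $1$ since the $\chi_A^r$ have norm $1$. Thus $\Phi$ is semisimple on $\operatorname{Hom}(\mathcal E,\mathcal H)$, with eigenvalues of absolute value $q^{d/2}$. It is therefore the scalar $v^d$. In particular
$$d_A(\tau_w1_\theta)=(-\mathbf v)^d\dim\operatorname{Hom}(\mathcal E,\mathcal H).\tag{d}$$

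It follows that every morphism $\mathcal H\to\mathcal E$ intertwines $\Phi$ with $v^d\phi_A$. On the line of $\mathcal H_g$ given by $y$, $\Phi$ acts as $q^d\gamma_\theta(w)^{-1}\theta(t)^{-1}$, by 4.2(a). By Frobenius reciprocity the images of this line span $\mathcal E_y^\theta$. This proves (a).

We prove (b). Let $O$ be a $G\times Z^0$-orbit in $\pi^{-1}\Sigma$ and $\hat O$ its inverse image in $G\times G/U$. By 4.1(a), $G$ acts freely on $\hat O$. The quotient is homogeneous under $T\times Z^0$. It maps to $T$ by $(g,\xi)\mapsto t$, where $\xi\xrightarrow{\dot wt}g\xi$, and this map is an isogeny up to translation because $w$ is elliptic.

The pullback of $\mathcal E$ descends to a sum of equivariant rank one local systems on $\hat O/G$. Each comes from a Kummer local system $\mathcal L'$ on $T$, and $T$-equivariance forces $w^*\mathcal L'\cong\mathcal L'$. For $\mathcal L'$ in place of $\mathcal L_\theta$ we have $\operatorname{Hom}(\mathcal E,\mathcal H)\ne0$. The inner product computed in (c), taken over a sufficiently large field, is then nonzero. So $A$ belongs to the series of $\mathcal L'$, and $\mathcal L'$ is $W$-conjugate to $\mathcal L_\theta$ by [L3, III, 11.2].

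We may thus assume $\mathcal L'=\mathcal L_\theta$. The orbits in $\pi^{-1}\Sigma$ give a direct sum decomposition of $\operatorname{Hom}(\mathcal E,\mathcal H)$, in which the summand of $O$ is nonzero. Since $\Phi$ is a scalar, $\Psi(O)=O$. By Lang's theorem $O$ contains a fixed point of $\Psi$. This proves (b).

**4.4.** We show:

(a) *Every cuspidal character sheaf has an adapted element.*

The statement does not involve $F$, and we may assume $G$ simply connected and almost simple. If $G$ is classical or $p$ is good, [L8, 0.3] gives $w$ as in 4.1 such that $\pi^{-1}\Sigma$ is a single $G$-orbit. Then $|w|=d$ by 4.1(a).

Let $G$ be of type $G_2$, $E_6$ or $E_7$. The centralizer of a noncentral isolated semisimple element has only factors of type $A$, or is of type $D_6A_1$ with $p\ne2$. The latter has no cuspidal local system on a unipotent class [L2, §§13,14]. So $\Sigma$ is regular, or is a central translate of a distinguished unipotent class. In the first case a Coxeter element is adapted, by Steinberg's cross-section theorem. In the second case we use [L6, §4]: each distinguished unipotent class meets the cell of some $w$ as in 4.1 whose length is the codimension of the class.

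In types $F_4$ and $E_8$ all cuspidal character sheaves are unipotent [L3, IV, §21], [S1]. Let $l(A)$ be the least length of an element on which the class function $w\mapsto\sum_E(A:R_E)\operatorname{tr}(w,E)$ is nonzero. Such an element $w$ is as in 4.1. By 3.3(a), $\Sigma$ meets $B\dot wB$, so $d\le l(A)$ by 4.1(a). By 4.3(d), equality holds if and only if $A$ has an adapted element.

These class functions are, up to sign, independent of $p$ [L3, V, 23.1], [L7, 3.10]. The cuspidal $A$ are those for which the function is supported on elliptic elements. Hence $\sum_Al(A)$, summed over cuspidal $A$, is independent of $p$. So is the sum of the codimensions $d$, since the number of unipotent cuspidal character sheaves with a given $d$ is independent of $p$ [L10, §1]. The two sums agree for good $p$, hence for all $p$. This proves (a) and completes the proof of 0.2(b).

**4.5.** Let $M$ be as in 2.1 and let $A_0\in\hat M_\theta$ be cuspidal. The induced complex $\operatorname{ind}A_0$ is an intersection cohomology complex, and as such inherits a Weil structure from $\phi_{A_0}$ [L3, II, §8]. Each $A\in\hat G_\theta$ is a summand of such a complex, after conjugating $\theta$. We prove 0.2(c) in the following form.

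(a) *This Weil structure equals $\phi_A$ on each simple summand $A$ of $\operatorname{ind}A_0$.*

Choose $w$ adapted to $A_0$, and $\theta$ as in 4.3(b). Put $h=\tau_w1_\theta$. Let $A'$ run through the members of $\hat M_\theta$ with $V_{A'}=\operatorname{Hom}(A,\operatorname{ind}A')\ne0$. They are cuspidal and conjugate to $A_0$ under $N_G(M)$ [L3, II, 7.6]. For each of them, either $w$ is adapted or its cell misses the support. By 4.3(d) and 3.3(a),
$$d_{A'}(h)=(-\mathbf v)^dn_{A'},\qquad n_{A'}\ge0,\quad n_{A_0}>0.$$
Since $\operatorname{ch}$ commutes with induction [L3, I, 4.8], we have $d_A(h)=\sum_{A'}d_{A'}(h)\dim V_{A'}$.

Now take $r=1$ and $j$ large. Normalize the Weil structures for $F'=F^{2j+1}$ as in 3.2, with $vq^j$ in place of $v$. They are the iterates of $\phi_A,\phi_{A'}$ multiplied by the $j$-th powers of scalars of absolute value $1$, as one sees by applying 3.2 and 3.3 also to $F^2$.

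By 2.1(a) for $F'$, we have $f_h=R_M^G(f_h^M)$. Over a large field, $R_M^G$ takes the characteristic function of a cuspidal character sheaf to that of its induced complex ([L4, 9.2], with [L7] for small $p$; see also [GRV]). By transitivity, noncuspidal sheaves on $M$ do not contribute to the coefficient of $A$ in $f_h$. Comparing the two expressions for this coefficient gives
$$\sum_{A'}n_{A'}\operatorname{tr}(z_{A'}^j\sigma_{A'}^{2j+1},V_{A'})=\sum_{A'}n_{A'}\dim V_{A'}.$$
Here $|z_{A'}|=1$, and $\sigma_{A'}$ compares the structure induced from $\phi_{A'}$ with $\phi_A$. A power of $\sigma_{A'}$ is a scalar of absolute value $1$.

Equality in the triangle inequality forces $z_{A_0}^j\sigma_{A_0}^{2j+1}=1$ for all large $j$. Two consecutive values of $j$ give $z_{A_0}\sigma_{A_0}^2=1$, hence $\sigma_{A_0}=1$. This proves (a).

## 5. Almost simple groups

**5.1.** Let $G$ be simply connected and almost simple, with any Frobenius map. Let $A$ be an $F$-stable cuspidal character sheaf with central character $\omega$, and let $w$ be adapted to $A$. By 4.3, applied over a large field, $A$ occurs in the complex attached to $w$ and a $w$-invariant Kummer local system $\mathcal L$.

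The isogeny $t\mapsto t^{-1}w(t)$ trivializes $\mathcal L$. So $\mathcal L$ corresponds to a character $\psi$ of $T^w$ of the same order, with $\psi|_Z=\omega^{\pm1}$. We show:

(a) *If $G$ is not of type ${}^2D_{2k}$ or ${}^3D_4$, there is $\epsilon$ such that $G$ is $\epsilon$-split and the order of $\mathcal L$ divides $q-\epsilon$.*

Such a group is $\epsilon$-split for some $\epsilon$. Then $F$ acts on $Z$ by $z\mapsto z^{\epsilon q}$, so the order of $\omega$ divides $q-\epsilon$. The order of $\psi$ is prime to $p$. We are therefore done if $\psi$ and $\omega$ have the same order, or if $\psi^2=1$.

In type $A$ we have $T^w=Z$. In the exceptional types the two orders agree, by the classification in [L3, IV, §§20,21], [S1] (see [L7, 3.10] for small $p$). In $Sp_n$ and $SO_n$ the group $T^w$ is killed by $2$.

There remain the spin groups with $p$ odd. For $t\in T^w$, $t^2$ lies in the kernel of $Spin_n\to SO_n$. Thus $\psi^4=1$, and $\psi^2=1$ unless $\omega$ is nontrivial on that kernel. Suppose it is nontrivial. In type $D_{2k+1}$, $Z$ is cyclic of order $4$ and $\omega$ has order $4$. In the other cases $G$ is split and $w_0=-1$, so $G$ is $\epsilon$-split for both signs, and we choose $\epsilon\equiv q\bmod4$. This proves (a), hence the first assertion of 0.2(d).

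**5.2.** Now let $G$ be of type ${}^2D_{2k}$ or ${}^3D_4$. For $n\in N_G(T)^F$ define $T_n$ on $\mathbf C[G^F/U^F]$ as in the case $\epsilon=1$ of 2.1. Set
$$f_n(g)=\operatorname{tr}(gT_n)=\sum_\rho\operatorname{tr}\big(T_n,\operatorname{Hom}_{G^F}(\rho,\mathbf C[G^F/U^F])\big)\rho(g),$$
where $\rho$ runs over the irreducible characters. The coefficients are Hecke algebra character values. We show:

(a) *There is an adapted $w$ fixed by $F$, and there is $g\in\Sigma^F\cap UnU$ with $n\in N_G(T)^F$ above $w$. The local system $\mathcal E$ has rank one. If $\chi_A$ is normalized by $\chi_A(g)=q^{d/2}$, then $\langle\chi_A,f_n\rangle$ is a positive integer multiple of $q^{d/2}$.*

Since $\omega$ is $F$-stable, it is trivial on the kernel of $G\to SO_{4k}$, and trivial altogether in type ${}^3D_4$ (where $k=2$). Centralizers in $SO_{4k}$ have abelian component groups, so $\mathcal E$ has rank one.

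We use the description of $\Sigma$ in [L3, V, §§22,23]. For odd $p$, the Jordan blocks at each of the eigenvalues $\pm1$ have sizes $1,3,\dots,2a-1$ for some even $a\ge0$. For $p=2$ they have sizes $2,6,10,\dots$. By the rules in [L8, 1.0] and [L6, §4], the elliptic class used in 4.4 then has a negative cycle of length one. Its standard minimal length representative [GP, §3.4] is fixed by the diagram involution. In type $D_4$ the class is the Coxeter class, which also has a minimal length element fixed by triality.

So we may assume $F(w)=w$. The single orbit $\pi^{-1}\Sigma$ has a rational point, which we may take to be $(g,B)$.

Now $|G^F|\langle\chi_A,f_n\rangle$ is the sum of $\chi_A(g')$ over the rational points of
$$\{(g',\xi);\ g'\in\Sigma,\ \xi\xrightarrow{n}g'\xi\}.$$
This variety is the union of the free $G$-orbits of the points $(g,tU)$, $t\in T^w$. Such an orbit is $F$-stable exactly when $t^{-1}F(t)$ lies in the image of $Z_B(g)$. By Lang's theorem it then contributes $|G^F|\chi_A(g)\psi(t^{-1}F(t))^{\pm1}$.

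The last factor is $1$. Indeed, in type ${}^2D_{2k}$, $\psi$ factors through a group of diagonal matrices with entries $\pm1$, on which $F$ acts trivially. In type ${}^3D_4$ we have $T^w=Z$ and $\psi=1$. This proves (a) and completes the proof of the theorem.

For these two types, (a) replaces 0.2(e): if $\chi_A=\zeta\mathbf b''$, then
$$\zeta=\langle f_n,\mathbf b''\rangle/|\langle f_n,\mathbf b''\rangle|.$$
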